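\documentclass{article}
\usepackage{amsmath,amssymb,amscd}
\usepackage{amsthm}
\usepackage{mathptmx}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{\indent \sc Theorem}[section]
\newtheorem{prop}[thm]{\indent \sc Proposition}
\newtheorem{lem}[thm]{\indent \sc Lemma}
\newtheorem{rem}[thm]{\indent \sc Remark}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\HO}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\T}{\mathfrak{T}}

\begin{document}
\title{A short proof of the Gersten-type conjecture for mod $p$
\'{e}tale motivic cohomology in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sakagaito's theorem (\cite[Theorem 1.6]{Sak2})
on the exactness of the Cousin complex of mod $p$ \'{e}tale motivic
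cohomology for a local ring of a smooth scheme over a discrete valuation
ring of mixed characteristic $(0,p)$.
The argument works directly in the Zariski topology and treats all degrees
at once. It also removes the hypothesis on $p$-th roots of unity.
\end{abstract}

\section{Introduction}

Let $A$ be a discrete valuation ring of mixed characteristic $(0,p)$ with
prime element $\pi$, and let $R$ be the local ring at some point of a smooth
$A$-scheme. Fix integers $n\geq 0$ and $r\geq 1$.
On smooth $A$-schemes, the \'{e}tale motivic complex
$\mathbb{Z}/p^{r}(n)_{\et}$ is isomorphic to the $p$-adic \'{e}tale Tate twist
$\T_{r}(n)$ (\cite[Theorems 1.2 and 1.3]{Ge} and \cite{V}; see
\cite[\S 1.4]{SaP}), and we work with the latter.
For each $s$, the filtration by codimension gives the Cousin complex
\begin{align}\label{Cousin}
0&\to \HO^{s}(R,\T_{r}(n))
\to\bigoplus_{x\in\spec(R)^{(0)}}\HO^{s}_{x}(R,\T_{r}(n))\nonumber\\
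&\to\bigoplus_{x\in\spec(R)^{(1)}}\HO^{s+1}_{x}(R,\T_{r}(n))\to\cdots.
\end{align}
The Gersten-type conjecture asks whether it is exact.
The closest earlier results are these.

\begin{thm}\label{known}
\leavevmode
\begin{itemize}
\item[(a)] (Bloch--Ogus \cite{B-O}; see also \cite[\S 2]{C-H-K})
If $p$ is invertible in $R$, so that $\T_{r}(n)=\mu_{p^{r}}^{\otimes n}$,
then (\ref{Cousin}) is exact for all $s$.
\item[(b)] (Geisser \cite{Ge} and Sato \cite{SaP}; see
\cite[Theorem 1.1 (c)]{Sak2})
The complex (\ref{Cousin}) is exact for $s\leq n$.
\item[(c)] (Sakagaito \cite[Theorems 1.6 and 5.6]{Sak2})
If $r=1$ and $R$ contains the $p$-th roots of unity, then (\ref{Cousin}) is
exact for $s\geq n+1$.
\item[(d)] (L\"{u}ders \cite{Lu2})
If $A$ is henselian with perfect residue field, then the analogue of
(\ref{Cousin}) for the henselization of $R$ is exact for all $s$.
\end{itemize}
\end{thm}

Our aim is a simpler proof of (c).
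The proof in \cite{Sak2}, which is the only one we know, first computes local
cohomology groups from the filtration on $p$-adic vanishing cycles and the
purity theorem for $\T_{r}(n)$. It then settles the henselian case by an
induction in the coniveau spectral sequence, and reaches $R$ by a second
induction in Nisnevich cohomology. Along the way it uses three earlier
Gersten-type theorems, namely (b), Shiho's theorem \cite{Sh} and the main
theorem of \cite{Sak}.
The proof of (d) is shorter, but it needs a projection to
$\mathbb{A}^{d-1}_{A}$, where $d$ is the relative dimension, which is
\emph{finite} on a given support. That finiteness is obtained after Nisnevich
localization (see also \cite[\S 2]{B-Ku}), so the proof does not give (c).

We observe that the projection only has to be quasi-finite on the support and
finite on its \emph{closed fiber}. Noether normalization provides such a
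projection Zariski locally, over any residue field.
In \S\ref{SEff} this leads to the following.

\begin{thm}\label{IntEff}(Theorem \ref{Eff})
Suppose that $p$ is not invertible in $R$. Let $c\geq 0$, and let
$Z\subset\spec(R)$ be a closed subset of codimension $\geq c+1$ which does not
contain the point $(\pi)$. Then each class in $\HO^{s}_{Z}(R,\T_{r}(n))$
vanishes in $\HO^{s}_{Z'}(R,\T_{r}(n))$ for some closed subset $Z'\supset Z$
of codimension $\geq c$.
\end{thm}

This reduces the conjecture to the discrete valuation ring $R_{(\pi)}$, which
we treat in \S\ref{SDVR} by approximating symbols.
In \S\ref{SMain} we combine the two steps to obtain the main result, which
contains (c).

\begin{thm}\label{IntMain}(Theorem \ref{Main})
For $r=1$, the complex (\ref{Cousin}) is exact for all $n\geq 0$ and all $s$.
No hypothesis on roots of unity or on the residue field of $A$ is needed.
\end{thm}

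We quote (a) for points of the generic fiber.
Apart from this and general \'{e}tale cohomology, the inputs are the two
theorems recalled in \S\ref{SPre}: the formal properties of $\T_{r}(n)$,
including the cohomology of $\mathbb{P}^{1}$, and the results of Bloch and Kato
on symbols over fields. The structure of $p$-adic vanishing cycles enters only
through these. We do not invoke purity for $\T_{r}(n)$, the Nisnevich topology,
or any of (b), (c), (d), \cite{Sh} and \cite{Sak}.

Several ideas are borrowed.
Pulling a relative curve back to the local scheme and using its diagonal
section is Quillen's method \cite{Q}; effacement theorems for \'{e}tale
cohomology are due to Bloch--Ogus \cite{B-O} and Gabber \cite{Ga}.
The reduction to $R_{(\pi)}$ by a quasi-finite projection goes back to
Gillet--Levine \cite{Gi-L}; for coefficients prime to $p$, see \cite{Lu1} and
\cite{P}.
L\"{u}ders \cite{Lu2} used the cohomology of $\mathbb{P}^{1}$ in place of
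homotopy invariance, which fails for $\T_{r}(n)$.
Bouis--Kundu \cite{B-Ku} also choose their projection on the closed fiber and
then lift it.
The normalization by $p$-th powers in Lemma \ref{Proj} is taken from Achinger
\cite[\S 5.2]{Ac}, who traces the trick to Abhyankar.
Trivializing a line bundle compatibly with a boundary is familiar from the
relative Picard groups of \cite{S-V}, and \S\ref{SDVR} is a one-dimensional
counterpart of the lifting of symbols in \cite[\S\S 4--5]{Sak2}.
The step that we believe to be new is Lemma \ref{Van}.

\subsection*{Notations}
The residue field of $A$ is $k$, and $X_{k}$ is the closed fiber of an
$A$-scheme $X$. We write $X^{(c)}$ for the set of points of codimension $c$.
All sheaves and cohomology groups are \'{e}tale.
Put $m=p^{r}$ and $\Lambda=\mathbb{Z}/m$. Let $D^{b}(X)$ be the bounded derived
category of sheaves of $\Lambda$-modules, with derived tensor product
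$\otimes$. For a closed subset $Z\subset X$, we write $\Lambda_{Z}$ for the
direct image on $X$ of the constant sheaf on $Z$. Thus
\begin{equation*}
\HO^{s}_{Z}(X,F)=\Hom_{D^{b}(X)}(\Lambda_{Z},F[s]),
\end{equation*}
and enlarging the support from $Z$ to $Z'$ is composition with
$\Lambda_{Z'}\to\Lambda_{Z}$.

\section{Preliminary}\label{SPre}

\subsection{The Cousin complex}

Let $U=\spec(R)$ and $F\in D^{b}(U)$. Let $\HO^{s}_{\geq c}(U,F)$ be the direct
limit of the groups $\HO^{s}_{Z}(U,F)$ over the closed subsets $Z$ of
codimension $\geq c$.

\begin{lem}\label{Formal}
If the maps $\HO^{s}_{\geq c+1}(U,F)\to\HO^{s}_{\geq c}(U,F)$ vanish for all
$c\geq 0$ and all $s$, then all Cousin complexes of $F$ are exact.
\end{lem}

\begin{proof}
The localization sequences which define these complexes
(\cite[\S 1]{C-H-K}) break up into short exact sequences
\begin{equation*}
0\to\HO^{s+c}_{\geq c}(U,F)
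\to\bigoplus_{x\in U^{(c)}}\HO^{s+c}_{x}(U,F)
\to\HO^{s+c+1}_{\geq c+1}(U,F)\to 0.
\end{equation*}
Splicing them for $c=0,1,\ldots$ gives the Cousin complex in degree $s$.
\end{proof}

\subsection{The $p$-adic \'{e}tale Tate twist}

Let $X$ be a smooth $A$-scheme, and let $j$ and $\iota$ be the inclusions of
its generic and closed fibers. Put $\nu^{i}_{r}=W_{r}\Omega^{i}_{X_{k},\log}$,
which is zero for $i<0$.

\begin{thm}\label{TT}(Sato \cite[\S 4]{SaP}; for arbitrary $k$, see
\cite[\S 3 and Theorem 4.1]{SaR})
\begin{itemize}
\item[(1)] The object $\T_{r}(n)\in D^{b}(X)$ is concentrated in degrees
$[0,n]$ and lies in a distinguished triangle
\begin{equation*}
\iota_{*}\nu_{r}^{n-1}[-n-1]\to\T_{r}(n)\to
\tau_{\leq n}Rj_{*}\mu_{m}^{\otimes n}
\xrightarrow{\sigma}\iota_{*}\nu_{r}^{n-1}[-n].
\end{equation*}
For units $a_{i}$, the residue map $\sigma$ sends
$\{\pi,a_{1},\ldots,a_{n-1}\}$ to
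$\pm d\log\bar{a}_{1}\wedge\cdots\wedge d\log\bar{a}_{n-1}$.
\item[(2)] There are pull-back maps $f^{*}\T_{r}(n)_{X}\to\T_{r}(n)_{X'}$ for
morphisms $f:X'\to X$ of smooth $A$-schemes, which are isomorphisms for
\'{e}tale $f$. There are also products
$\T_{r}(1)\otimes\T_{r}(n)\to\T_{r}(n+1)$ and a Kummer isomorphism
$\mathbb{G}_{\mathrm{m}}\otimes^{\mathbb{L}}_{\mathbb{Z}}\Lambda[-1]
\simeq\T_{r}(1)$.
All of these restrict to the usual maps on generic fibers.
\item[(3)] Let $\rho:\mathbb{P}^{1}_{X}\to X$ be the projection and
$\xi\in\HO^{2}(\mathbb{P}^{1}_{X},\T_{r}(1))$ the class of $\mathcal{O}(1)$.
Then the map
\begin{equation*}
(\rho^{*},\ \xi\cup\rho^{*}):\ \T_{r}(n+1)[2]\oplus\T_{r}(n)
\to R\rho_{*}\T_{r}(n+1)[2]
\end{equation*}
is an isomorphism.
\end{itemize}
\end{thm}

On localizations of smooth $A$-schemes we define $\T_{r}(n)$ by restriction.
Theorem \ref{TT} carries over to them by passage to the limit, and so the next
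lemma holds for them too.

\begin{lem}\label{Rigid}
An endomorphism of $\T_{r}(n)$ is determined by its restriction to the generic
fiber.
\end{lem}

\begin{proof}
Since $\T_{r}(n)$ lies in degrees $\leq n$, it has no nonzero map to
$\iota_{*}\nu_{r}^{n-1}[-n-1]$. Hence its endomorphism group injects into
\begin{equation*}
\Hom(\T_{r}(n),\tau_{\leq n}Rj_{*}\mu_{m}^{\otimes n})
=\Hom(\T_{r}(n),Rj_{*}\mu_{m}^{\otimes n})
=\Hom(\mu_{m}^{\otimes n},\mu_{m}^{\otimes n}).\qedhere
\end{equation*}
\end{proof}

\subsection{Symbols over fields}

\begin{thm}\label{BK}Let $i\geq 0$.
\begin{itemize}
\item[(1)] (Bloch--Gabber--Kato \cite[Theorem (2.1)]{B-K})
For a field $\kappa$ of characteristic $p$, the group
$\HO^{0}(\kappa,\nu_{1}^{i})$ is generated by the forms
$d\log a_{1}\wedge\cdots\wedge d\log a_{i}$ with
$a_{1},\ldots,a_{i}\in\kappa^{\times}$.
\item[(2)] (Bloch--Kato \cite[Theorem (5.12)]{B-K})
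For a henselian discrete valuation field $F$ of mixed characteristic $(0,p)$,
the group $\HO^{i}(F,\mu_{p}^{\otimes i})$ is generated by the symbols
$\{a_{1},\ldots,a_{i}\}$ with $a_{1},\ldots,a_{i}\in F^{\times}$.
\end{itemize}
\end{thm}

\section{Effacement of the hypercohomology of $\T_{r}(n)$ with support}
\label{SEff}

This section proves Theorem \ref{IntEff}. We begin with the choice of a
projection.

\begin{lem}\label{Proj}
Let $d\geq 1$ and $S=\mathbb{A}^{d-1}_{A}$. Let $X$ be an affine scheme with an
\'{e}tale morphism $(t_{1},\ldots,t_{d}):X\to\mathbb{A}^{d}_{A}$, and let
$\tilde{Z}\subset X$ be a closed subscheme with $\dim\tilde{Z}_{k}\leq d-1$.
After replacing $X$ by an affine open subscheme containing $X_{k}$, there is an
$A$-morphism $f:X\to S$ such that $(f,t_{d}):X\to\mathbb{A}^{1}_{S}$ is
\'{e}tale, $\tilde{Z}\to S$ is quasi-finite and $\tilde{Z}_{k}\to S$ is finite.
\end{lem}

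\begin{proof}
Put $Q=\mathcal{O}(\tilde{Z}_{k})$. Choose
$y_{1},\ldots,y_{N}\in\mathcal{O}(X)$ such that $Q$ is finite over the
$k$-algebra generated by the images of $t_{1},\ldots,t_{d-1},y_{1},\ldots,y_{N}$.
Suppose that $N>0$. As $\dim Q\leq d-1$, there is a nonzero polynomial $\Phi$
over $k$ with $\Phi(t_{1},\ldots,t_{d-1},y_{N})=0$ in $Q$.
Take a multiple $M$ of $p$ with $M>\deg\Phi$, and put
\begin{equation*}
t_{i}'=t_{i}-y_{N}^{M^{i}}\qquad(1\leq i\leq d-1).
\end{equation*}
Up to a factor in $k^{\times}$, the relation becomes a monic equation for
$y_{N}$ over $k[t_{1}',\ldots,t_{d-1}']$. So we may replace the $t_{i}$ by the
$t_{i}'$ and discard $y_{N}$. Moreover $dt_{i}'=dt_{i}$ on $X_{k}$, because $p$
divides $M$.

After $N$ steps we have a morphism $f$ which is finite on $\tilde{Z}_{k}$, and
$(f,t_{d})$ is \'{e}tale at all points of $X_{k}$ by the Jacobian criterion.
The points of $X$ where $(f,t_{d})$ is not \'{e}tale, together with the points
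of $\tilde{Z}$ where $f|_{\tilde{Z}}$ is not quasi-finite, form a closed set
disjoint from $X_{k}$. Invert a function which vanishes on this set and is $1$
on $X_{k}$.
\end{proof}

For the next two lemmas, let $X$, $\tilde{Z}$ and $f$ be as in the conclusion
of Lemma \ref{Proj}, and let $U$ be the local scheme of $X$ at a point of
$X_{k}$. Put
\begin{equation*}
Z=\tilde{Z}\cap U,\qquad C=X\times_{S}U,\qquad V=\tilde{Z}\times_{S}U\subset C.
\end{equation*}
Let $\pr:C\to X$ and $q:C\to U$ be the projections.
The scheme $C$ is affine, and $t_{d}$ defines an \'{e}tale $U$-morphism
$e:C\to\mathbb{P}^{1}_{U}$. The closed subscheme $V$ is quasi-finite over $U$,
and $V_{k}$ is finite over $U$.

The diagonal $\Delta:U\to C$ is a section of the smooth curve $q$, with
$\Delta^{-1}(V)=Z$. Its image, also written $\Delta$, is a relative Cartier
divisor. The line bundle $\mathcal{O}(\Delta)$ with its canonical section
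defines an element of $\HO^{1}_{\Delta}(C,\mathbb{G}_{\mathrm{m}})$, and hence a
class
\begin{equation*}
\cl(\Delta)\in\HO^{2}_{\Delta}(C,\T_{r}(1))
=\Hom(\Lambda_{\Delta},\T_{r}(1)[2]).
\end{equation*}
Tensoring with $G\in D^{b}(C)$ and taking the direct image with compact support
(\cite[Expos\'{e} XVII]{SGA4}), we get a morphism
\begin{equation*}
\theta_{G}:\ \Delta^{*}G=Rq_{!}(\Lambda_{\Delta}\otimes G)
\longrightarrow Rq_{!}(\T_{r}(1)\otimes G)[2]
\end{equation*}
in $D^{b}(U)$, which is natural in $G$.

\begin{lem}\label{Split}
For $G=\pr^{*}\T_{r}(n)_{X}$, the morphism $\theta_{G}$ has a left inverse.
\end{lem}

\begin{proof}
We have $\Delta^{*}G=\T_{r}(n)_{U}$. Let $\operatorname{tr}$ be the composite
\begin{align*}
Rq_{!}(\T_{r}(1)\otimes G)[2]
&\to Rq_{!}\T_{r}(n+1)[2]=R\rho_{*}e_{!}e^{*}\T_{r}(n+1)[2]\\
&\to R\rho_{*}\T_{r}(n+1)[2]\to\T_{r}(n)_{U}.
\end{align*}
The first arrow is given by pull-back and product, the second is the counit
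$e_{!}e^{*}\to\operatorname{id}$, and the third is the projection to the second
summand in Theorem \ref{TT} (3).

We claim that $\operatorname{tr}\circ\theta_{G}$ is the identity.
By Lemma \ref{Rigid} we may restrict to the generic fiber of $U$. There it is an
endomorphism of the sheaf $\mu_{m}^{\otimes n}$, so we may check the claim at a
geometric point $\bar{y}$. Put $P=\Delta(\bar{y})$. By proper base change,
$\theta_{G}$ sends an element $z$ of the stalk to
$\cl(P)\cup z\in\HO^{2}_{c}(C_{\bar{y}},\mu_{m}^{\otimes(n+1)})$.
As $e$ is \'{e}tale, the counit carries $\cl(P)$ to the class of the point
$e(P)$ in $\HO^{2}(\mathbb{P}^{1}_{\bar{y}},\mu_{m})$, which is $\xi$.
The projection then sends $\xi\cup z$ to $z$.
\end{proof}

If $V$ were finite over $U$, the next lemma would follow at once from the
triviality of line bundles on a semi-local scheme. In general $V$ has a
boundary. The finiteness of $V_{k}$ ensures that $V$ has characteristic $0$ near
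that boundary, so that ordinary Kummer theory applies there.

\begin{lem}\label{Van}
The composite
\begin{equation*}
\Lambda_{U}\to\Lambda_{Z}=\Delta^{*}\Lambda_{V}
\xrightarrow{\theta_{\Lambda_{V}}}Rq_{!}(\T_{r}(1)\otimes\Lambda_{V})[2]
\end{equation*}
is zero.
\end{lem}

\begin{proof}
By Zariski's main theorem, there is an open immersion $u:V\to W$ over $U$ with
$W$ finite over $U$. In particular $W$ is affine and semi-local.
Let $b:B\to W$ be the reduced complement of $V$, and put $D=\Delta\cap V$.
Both $D$ and $V_{k}$ are finite over $U$, so they are closed in $W$, and they do
not meet $B$.

Let $E\in D^{b}(V)$ be the inverse image of $\T_{r}(1)_{C}$. The composite in the
lemma is an element of
\begin{equation*}
\HO^{2}(U,Rq_{!}(\T_{r}(1)\otimes\Lambda_{V}))=\HO^{2}(W,u_{!}E).
\end{equation*}
By construction it is obtained by forgetting the support of
\begin{equation*}
\cl(\Delta)|_{V}\in\HO^{2}_{D}(V,E)=\HO^{2}_{D}(W,u_{!}E).
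\end{equation*}
So we must show that $\cl(\Delta)|_{V}$ is the boundary of a class in
$\HO^{1}(W\setminus D,u_{!}E)$.

\smallskip
\emph{Step 1: an equation for $\Delta$ which is close to $1$ along $B$.}
Choose a principal open subset $W_{0}\subset W$ which contains $B$ and does not
meet $D\cup V_{k}$. Then $p$ is invertible on $W_{0}\setminus B$.
Let $J\subset\mathcal{O}(W_{0})$ be the ideal of $B$. The ideal $m^{2}J$ defines
a subscheme $B'$ with the same support as $B$, so $B'$ is closed in $W$.

Let $I\subset\mathcal{O}_{C}$ be the ideal of $\Delta$. The map
$I\otimes_{\mathcal{O}_{C}}\mathcal{O}_{V}\to\mathcal{O}_{V}$ is an isomorphism
outside $D$. Gluing it with the identity of $\mathcal{O}_{W\setminus D}$, we get
a line bundle $\mathcal{L}$ on $W$ and a map $\mathcal{L}\to\mathcal{O}_{W}$
which is an isomorphism outside $D$.
Since $W$ is semi-local, $\mathcal{L}$ is free and
$\mathcal{O}(W)^{\times}\to\mathcal{O}(B')^{\times}$ is surjective.
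Hence $\mathcal{L}$ has a generator whose image $h\in\mathcal{O}(W)$ is $1$ on
$B'$, that is,
\begin{equation*}
h|_{W_{0}}=1+m^{2}a\qquad\text{with }a\in J.
\end{equation*}

As $C$ is affine, the restriction of this generator to $V$ lifts to a section
$g$ of $I$. Then $g|_{V}=h|_{V}$, and by Nakayama's lemma $g$ generates $I$ on an
open neighborhood $C_{0}$ of $V$. Let $\gamma\in\HO^{1}(V\setminus D,E)$ be the
restriction of the Kummer class of
$g\in\mathcal{O}(C_{0}\setminus\Delta)^{\times}$. The boundary of $\gamma$ is
$\pm\cl(\Delta)|_{V}$. It remains to extend $\gamma$ to a class in
$\HO^{1}(W\setminus D,u_{!}E)$.

\smallskip
\emph{Step 2: extension across $B$.}
By the distinguished triangle $u_{!}E\to Ru_{*}E\to b_{*}b^{*}Ru_{*}E$, the
obstruction is the image of $\gamma$ under
\begin{equation}\label{Obs}
\HO^{1}(V\setminus D,E)=\HO^{1}(W\setminus D,Ru_{*}E)
\to\HO^{1}(B,b^{*}Ru_{*}E).
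\end{equation}
The binomial theorem gives $(1+mT)^{m}=1+m^{2}\Psi(T)$ with
$\Psi\in T+T^{2}\mathbb{Z}[T]$. Put
\begin{equation*}
W_{1}=\spec\bigl(\mathcal{O}(W_{0})[T,1/\Psi'(T)]/(\Psi(T)-a)\bigr).
\end{equation*}
This scheme is \'{e}tale over $W_{0}$. Since $a$ vanishes on $B$, setting $T=0$
lifts $b$ to a morphism $B\to W_{1}$. Therefore (\ref{Obs}) factors through
\begin{equation*}
\HO^{1}(W_{1},Ru_{*}E)=\HO^{1}(W_{1}\times_{W}V,E).
\end{equation*}
The scheme $W_{1}\times_{W}V$ lies over $W_{0}\setminus B$, where $p$ is
invertible. On it, $E$ is thus the sheaf $\mu_{m}$, and $\gamma$ is the usual
Kummer class of $h$. This class is zero because $h=(1+mT)^{m}$ on $W_{1}$.
\end{proof}

\begin{thm}\label{Eff}
Let $U=\spec(R)$ be the local scheme of a smooth $A$-scheme at a point of its
closed fiber, and let $\eta=(\pi)$ be the generic point of $U_{k}$.
Let $c\geq 0$, let $Z\subset U$ be a closed subset of codimension $\geq c+1$ with
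$\eta\notin Z$, and let $\alpha\in\HO^{s}_{Z}(U,\T_{r}(n))$.
Then $\alpha$ vanishes in $\HO^{s}_{Z'}(U,\T_{r}(n))$ for some closed subset
$Z'\supset Z$ of codimension $\geq c$.
\end{thm}

\begin{proof}
We may assume that $Z$ is not empty. Then $\eta$ is not the closed point of $U$,
so the relative dimension $d$ is at least $1$.
Choose an affine open neighborhood $X$ of the given point which is \'{e}tale over
$\mathbb{A}^{d}_{A}$ and has irreducible closed fiber, and let $\tilde{Z}$ be the
closure of $Z$ in $X$. After shrinking $X$, the class $\alpha$ extends to a
morphism $\tilde{\alpha}:\Lambda_{\tilde{Z}}\to\T_{r}(n)_{X}[s]$.
We have $\dim\tilde{Z}_{k}\leq d-1$ because $\eta\notin\tilde{Z}$.
Apply Lemma \ref{Proj}, and use the notation introduced after it.

Let $Z'$ be the closure of $q(V)$ in $U$; it contains $Z$.
A generic point $y$ of $Z'$ lies in $q(V)$, so $f(y)=f(z)$ for some
$z\in\tilde{Z}$. Since $f$ is flat of relative dimension $1$,
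\begin{equation*}
\dim\mathcal{O}_{U,y}\geq\dim\mathcal{O}_{S,f(z)}
\geq\dim\mathcal{O}_{X,z}-1\geq c.
\end{equation*}
Thus $Z'$ has codimension $\geq c$.

Put $G=\pr^{*}\T_{r}(n)_{X}[s]$ and
$\mathcal{N}=Rq_{!}(\T_{r}(1)\otimes\Lambda_{V})[2]$.
The naturality of $\theta$, applied to
$\pr^{*}\tilde{\alpha}:\Lambda_{V}\to G$, gives a commutative square
\begin{equation*}
\begin{CD}
\Lambda_{Z} @>{\theta_{\Lambda_{V}}}>> \mathcal{N}\\
@V{\alpha}VV @VVV\\
\T_{r}(n)_{U}[s] @>{\theta_{G}}>> Rq_{!}(\T_{r}(1)\otimes G)[2].
\end{CD}
\end{equation*}
The complex $\mathcal{N}$ vanishes on $U\setminus Z'$, so
$\Hom(\Lambda_{Z'},\mathcal{N})=\Hom(\Lambda_{U},\mathcal{N})$.
By Lemma \ref{Van}, the composite $\Lambda_{Z'}\to\Lambda_{Z}\to\mathcal{N}$ is
therefore zero. By Lemma \ref{Split}, the bottom arrow has a left inverse.
Hence the composite
$\Lambda_{Z'}\to\Lambda_{Z}\xrightarrow{\alpha}\T_{r}(n)_{U}[s]$ is zero, as
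required.
\end{proof}

\section{The injectivity for the discrete valuation ring $R_{(\pi)}$}\label{SDVR}

From now on $r=1$. Let $R$ and $\eta$ be as in Theorem \ref{Eff}.
Write $O$ for the discrete valuation ring $R_{(\pi)}$, $L$ for its fraction field
and $\kappa$ for its residue field. Let $O^{h}$ be the henselization of $O$, with
fraction field $L^{h}$.

\begin{lem}\label{Approx}
The map $\HO^{i}(L,\mu_{p}^{\otimes n})\to\HO^{i}(L^{h},\mu_{p}^{\otimes n})$ is
surjective for $i\geq 1$.
\end{lem}

\begin{proof}
Put $F=L(\mu_{p})$. Then $F\otimes_{L}L^{h}=\prod_{v}F_{v}$, where $v$ runs over
the finitely many extensions of the valuation to $F$ and $F_{v}$ is the
henselization at $v$. Corestriction gives a commutative square
\begin{equation*}
\begin{CD}
\HO^{i}(F,\mu_{p}^{\otimes n}) @>>> \prod_{v}\HO^{i}(F_{v},\mu_{p}^{\otimes n})\\
@VVV @VVV\\
\HO^{i}(L,\mu_{p}^{\otimes n}) @>>> \HO^{i}(L^{h},\mu_{p}^{\otimes n}).
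\end{CD}
\end{equation*}
The right arrow is surjective because $[F:L]$ is prime to $p$. So it is enough to
treat the top arrow.

Over $F$ we may identify $\mu_{p}^{\otimes n}$ with $\mu_{p}^{\otimes i}$, and
then each factor of the product is generated by symbols by Theorem \ref{BK} (2).
By Hensel's lemma the $p$-th powers form an open subgroup of $F_{v}^{\times}$, so
$F^{\times}\to\prod_{v}F_{v}^{\times}/(F_{v}^{\times})^{p}$ is surjective by weak
approximation. Given a symbol in one factor, lift the class of each entry to an
element of $F^{\times}$ which is a $p$-th power in all other factors. The
resulting symbol over $F$ maps to the given one in that factor and to zero in the
others.
\end{proof}

\begin{prop}\label{DVR}
The map $\HO^{s}(O,\T_{1}(n))\to\HO^{s}(L,\mu_{p}^{\otimes n})$ is injective for
all $s$.
\end{prop}

\begin{proof}
Suppose that $s\leq n+1$. The map factors as
\begin{equation*}
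\HO^{s}(O,\T_{1}(n))\to\HO^{s}(O,\tau_{\leq n}Rj_{*}\mu_{p}^{\otimes n})
\to\HO^{s}(L,\mu_{p}^{\otimes n}).
\end{equation*}
For degree reasons the second arrow is injective, and it is bijective if
$s\leq n$. By Theorem \ref{TT} (1), the first arrow is injective if $s\leq n$,
and for $s=n+1$ its kernel is the cokernel of
\begin{equation*}
\sigma:\HO^{n}(L,\mu_{p}^{\otimes n})\to\HO^{0}(\kappa,\nu_{1}^{n-1}).
\end{equation*}
The target is zero if $n=0$. Otherwise it is generated by the images of the
symbols $\{\pi,a_{1},\ldots,a_{n-1}\}$ with $a_{i}\in O^{\times}$, by
Theorem \ref{BK} (1). So $\sigma$ is surjective.

Suppose that $s\geq n+2$. The complex $\T_{1}(n)$ lies in degrees $\leq n$, and a
field of characteristic $p$ has $p$-cohomological dimension $\leq 1$
(\cite[Expos\'{e} X, Th\'{e}or\`{e}me 5.1]{SGA4}). Hence
\begin{equation*}
\HO^{s}(O^{h},\T_{1}(n))=\HO^{s}(\kappa,\iota^{*}\T_{1}(n))=0.
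\end{equation*}
It follows that the boundary map
\begin{equation*}
\HO^{s-1}(L^{h},\mu_{p}^{\otimes n})\to
\HO^{s}_{\eta}(O^{h},\T_{1}(n))=\HO^{s}_{\eta}(O,\T_{1}(n))
\end{equation*}
is surjective, where the equality is excision. By Lemma \ref{Approx}, the
boundary map $\HO^{s-1}(L,\mu_{p}^{\otimes n})\to\HO^{s}_{\eta}(O,\T_{1}(n))$ is
surjective as well. The localization sequence for $O$ now gives the injectivity.
\end{proof}

\section{The Gersten-type conjecture for $\T_{1}(n)$}\label{SMain}

\begin{thm}\label{Main}
Let $A$ be any discrete valuation ring of mixed characteristic $(0,p)$, and let
$R$ be the local ring at any point of a smooth $A$-scheme. For all $n\geq 0$ and
all $s$, the complex
\begin{align*}
0&\to \HO^{s}(R,\T_{1}(n))
\to\bigoplus_{x\in\spec(R)^{(0)}}\HO^{s}_{x}(R,\T_{1}(n))\\
&\to\bigoplus_{x\in\spec(R)^{(1)}}\HO^{s+1}_{x}(R,\T_{1}(n))\to\cdots
\end{align*}
is exact. Equivalently, the same holds with $\mathbb{Z}/p(n)_{\et}$ in place of
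$\T_{1}(n)$.
\end{thm}

\begin{proof}
By Theorem \ref{known} (a), we may assume that the point lies on the closed
fiber. Put $U=\spec(R)$. By Lemma \ref{Formal}, we have to show that
\begin{equation*}
\HO^{s}_{\geq c+1}(U,\T_{1}(n))\to\HO^{s}_{\geq c}(U,\T_{1}(n))
\end{equation*}
is zero for all $c\geq 0$ and all $s$.

For $c\geq 1$ this is Theorem \ref{Eff}, because a closed subset of codimension
$\geq 2$ cannot contain $\eta$.

For $c=0$, let $\beta\in\HO^{s}(U,\T_{1}(n))$ lie in the image. Then $\beta$
vanishes over $L$, and so it vanishes over $O$ by Proposition \ref{DVR}.
Hence it vanishes on an open neighborhood of $\eta$. Let $Z$ be the complement of
this neighborhood. Then $\beta$ comes from $\HO^{s}_{Z}(U,\T_{1}(n))$ and
$\eta\notin Z$, so Theorem \ref{Eff} with $c=0$ shows that $\beta=0$.
\end{proof}

\begin{rem}
The assumption $r=1$ was used only in \S\ref{SDVR}. For any $r$, and $R$ as in
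Theorem \ref{Eff}, the same proof shows that
$\HO^{s}(R,\T_{r}(n))\to\HO^{s}(R_{(\pi)},\T_{r}(n))$ is injective, and that
(\ref{Cousin}) is exact for all $s$ whenever this is true for the ring
$R_{(\pi)}$.
\end{rem}

\end{document}
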